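\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Non-uniqueness for the transport equation by shear flows]
{A short proof of non-uniqueness for the transport equation with Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the non-uniqueness theorem of Modena
and Sz\'ekelyhidi for the transport equation with divergence-free Sobolev
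vector fields. By measuring the defect in mixed Lebesgue norms, we can build
the velocity from exact shear flows, with no correctors.
\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible transport equation
\begin{equation}\label{e:transport}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \dv u=0,
\end{equation}
for a density $\rho:[0,T]\times\T^d\to\R$ and a velocity
$u:[0,T]\times\T^d\to\R^d$, where $\T^d=\R^d/\Z^d$. A pair with
$\rho,u,\rho u\in L^1$ is a \emph{weak solution} if the equations
$\partial_t\rho+\dv(\rho u)=0$ and $\dv u=0$ hold in the sense of
distributions on $(0,T)\times\T^d$. We write $C_tX$ for $C([0,T];X(\T^d))$ and
$p'$ for the exponent dual to $p$.

Modena and Sz\'ekelyhidi \cite{MS} discovered that a solution $\rho\in C_tL^p$
need not be determined by its initial datum, even though
$u\in C_tW^{1,\tilde p}$. The purpose of this note is to give a simpler proof
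of their main theorem. We first recall the context, then state the theorem, and
finally explain where the simplification comes from.

\subsection{Uniqueness and non-uniqueness for unbounded densities}

DiPerna and Lions \cite{DL} proved uniqueness in $L^\infty_tL^p$ for
divergence-free $u\in L^1_tW^{1,\tilde p}$ when $1/p+1/\tilde p\le1$. The
counterexamples of \cite{MS}, obtained by convex integration, cover the range
\begin{equation}\label{e:range}
\frac1p+\frac1{\tilde p}>1+\frac1{d-1}.
\end{equation}
Modena and Sattig \cite{MSa} replaced $d-1$ by $d$, using moving building
blocks and further correctors, and Bru\`e, Colombo and De Lellis \cite{BCD}
obtained positive solutions in that range. Sattig and Sz\'ekelyhidi \cite{SS}
showed that a Baire category argument can replace the iteration; their
perturbation step is the one of \cite{MSa}.

By a different, self-similar construction, Bru\`e, Colombo and Kumar \cite{BCK}
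proved non-uniqueness for $1/p+1/\tilde p>1+1/(dp)$; see \cite{Ru} for an
exposition of the case $p=1$. Their theorem provides particular solutions,
whereas in \cite{MS} an arbitrary smooth density is approximated. Very recently
Colombo and Sorella \cite{CS} and Huysmans \cite{Hu} proved uniqueness in the
complementary range, with the exception of $(p,\tilde p)=(1,d)$.

\subsection{The main theorem}

Parts (a)--(d) of the following statement are \cite[Theorem 1.2]{MS}. Part (e)
is a by-product of our proof.

\begin{theorem}\label{t:main}
Suppose that $p\in(1,\infty)$ and $\tilde p\in[1,\infty)$ satisfy
\eqref{e:range}. For every $\e>0$ and every
$\bar\rho\in C^\infty([0,T]\times\T^d)$ whose spatial mean does not depend on
time, there is a pair $(\rho,u)$ with the following properties:
\begin{enumerate}[(a)]
\item $\rho\in C_tL^p$ and $u\in C_t(W^{1,\tilde p}\cap L^{p'})$;
\item $(\rho,u)$ solves \eqref{e:transport} weakly;
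\item $\rho(0)=\bar\rho(0)$ and $\rho(T)=\bar\rho(T)$;
\item $\|\rho-\bar\rho\|_{C_tL^p}\le\e$;
\item $\|u\|_{C_tW^{1,\tilde p}}\le\e$, and for each $j$ the component $u_j$
does not depend on $x_j$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Non-uniqueness]
For $p,\tilde p$ as above, there is a divergence-free
$u\in C_t(W^{1,\tilde p}\cap L^{p'})$ for which \eqref{e:transport} has a
nonzero weak solution $\rho\in C_tL^p$ with $\rho(0)=0$.
\end{corollary}

\begin{proof}
Take $\bar\rho(t,x)=t\sin(2\pi x_1)$ in Theorem \ref{t:main}.
\end{proof}

\subsection{Strategy of the proof}

We keep the framework of \cite{MS}, which goes back to De Lellis and
Sz\'ekelyhidi \cite{DLS}. One considers smooth solutions of
$\partial_t\rho+\dv(\rho u)=-\dv R$ and reduces the defect $R$ by adding
perturbations $\vartheta$ to $\rho$ and $w$ to $u$. These are supported on thin
periodic pipes: the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}, which
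were concentrated in \cite{MS} following the use of intermittency by Buckmaster
and Vicol \cite{BV}. The parameters $\lambda$ (oscillation) and $\mu$
(concentration) have the same meaning here as in \cite{MS}. We correct one
direction at a time, as Nash does in \cite{Na}, and, as in \cite{MSa}, we
arrange that the defect stays zero at the initial and final times.

The new ingredient is the way in which the defect is measured. In \cite{MS} it
is measured in $L^1$. To obtain bounds in terms of this norm, the amplitudes of
$\vartheta$ and $w$ are taken to be $|R_j|^{1/p}$ and $|R_j|^{1/p'}$. These are
not smooth and they vary along the pipes, so they must be cut off, and both the
mean of $\vartheta$ and the divergence of $w$ must be corrected. Much of the
proof consists in estimating the resulting terms.

We measure the component $R_j$ in $L^p$ along the lines parallel to $e_j$, and
in $L^1$ across them. With this norm the speed can be constant on each line. To
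cancel $R_1$ we take
\[
\vartheta=r(t,x)\,\Theta(x_2,\dots,x_d),\qquad
w=\chi(t)\,W(x_2,\dots,x_d)\,e_1,
\]
where $r$ is $R_1$ minus its average in $x_1$. Then $w$ is divergence-free and
$\vartheta$ has zero mean, so there is nothing to correct.

The price is that the new defect has to be small in a stronger norm. The
delicate term is $\vartheta u$, which is not small in $L^p(\T^d)$. However, it
is supported on thin pipes parallel to $e_1$, and \emph{in dimension $d\ge3$
most lines parallel to a coordinate axis miss these pipes}. This makes it small
in all the mixed norms; see \eqref{e:Kp}.

As a result, the perturbation step reduces to one identity, \eqref{e:identity},
and to norms of products of functions of one variable. We need no improved
H\"older inequality, no Calder\'on--Zygmund or antidivergence estimates, no
spatial cutoffs and no disjoint families of pipes. No result from the papers
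cited above is used. We do not enlarge the range \eqref{e:range}, and we do not
treat the transport-diffusion equation, which is also studied in \cite{MS}.

\section{Technical tools}\label{s:tools}

Fix $p,\tilde p$ as in Theorem \ref{t:main}. Since $1/p+1/\tilde p<2$,
condition \eqref{e:range} forces $d\ge3$. It can be written as
\[
\gamma:=(d-1)\Big(\frac1{\tilde p}-\frac1{p'}\Big)-1>0 .
\]
We denote by $\hat x_j\in\T^{d-1}$ the point $x$ with its $j$-th coordinate
omitted.

\subsection{Mixed norms}

For a continuous function $f$ and a continuous vector field
$R=(R_1,\dots,R_d)$ on $[0,T]\times\T^d$, set
\[
[f]_j:=\int_{\T^{d-1}}\max_{t\in[0,T]}
\Big(\int_\T|f(t,x)|^p\,dx_j\Big)^{1/p}d\hat x_j,
\qquad
[R]:=\sum_{j=1}^d[R_j]_j .
\]
These are norms, $[f]_j$ is monotone in $|f|$, and
$\|R\|_{C_tL^1}\le[R]$ by H\"older's inequality. If $f=f(\hat x_j)$, then
$[f]_j=\|f\|_{L^1}$. For a product $f=f_1(x_1)\cdots f_d(x_d)$ we have
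\begin{equation}\label{e:product}
[f]_j=\|f_j\|_{L^p(\T)}\prod_{k\ne j}\|f_k\|_{L^1(\T)} .
\end{equation}

\subsection{Concentrated pipes}

\begin{lemma}\label{l:pipes}
For every integer $\lambda\ge1$ and every $\mu\ge1$ there are a smooth function
$K\ge0$ and a smooth vector field $G=(0,G_2,\dots,G_d)$ on $\T^d$, both
independent of $x_1$, such that $K^{1/p}$ and $K^{1/p'}$ are smooth,
$K=1+\dv G$, and for $k=1,\dots,d$
\begin{align}
[G_k]_1,\ [G_k]_k&\le\lambda^{-1},\label{e:G}\\
[K^{1/p}]_k&\le C\mu^{-(d-2)/p'},\label{e:Kp}\\
[K^{1/p'}]_1\le\|K^{1/p'}\|_{W^{1,\tilde p}}&\le C\lambda\mu^{-\gamma}.
\label{e:Kpp}
\end{align}
The constant $C$ depends only on $d,p,\tilde p$.
\end{lemma}

\begin{proof}
Let $\kappa(s)=c\exp(-1/(s-s^2))$ on $(0,1)$ and $\kappa=0$ elsewhere, with $c$
chosen so that $\int\kappa=1$. All positive powers of $\kappa$ are smooth. Let
$g$ be the $1/\lambda$-periodic function equal to $\mu\kappa(\lambda\mu s)$ on
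$[0,1/\lambda]$. For $a>0$ and $b\ge1$, a change of variables gives
\begin{equation}\label{e:scaling}
\|g^a\|_{L^b(\T)}=C_{a,b}\,\mu^{a-1/b},\qquad
\|(g^a)'\|_{L^b(\T)}=C'_{a,b}\,\lambda\mu^{1+a-1/b}.
\end{equation}
Since $g\ge0$ has integral $1/\lambda$ over each period, the function
$\Gamma(s):=\int_0^s(g-1)$ is $1/\lambda$-periodic and $|\Gamma|\le1/\lambda$.
Define
\[
K:=g(x_2)\cdots g(x_d),\qquad
G_k:=g(x_2)\cdots g(x_{k-1})\,\Gamma(x_k)\quad(2\le k\le d),
\]
where $G_2=\Gamma(x_2)$. As $\Gamma'=g-1$, the sum $\sum_k\partial_kG_k$
telescopes to $K-1$. The bounds \eqref{e:G} follow from \eqref{e:product} and
$\|g\|_{L^1}=1$. Next, $\|g^{1/p}\|_{L^p}=1$ and
$\|g^{1/p}\|_{L^1}=C\mu^{-1/p'}$, so \eqref{e:product} gives
\[
[K^{1/p}]_1=C\mu^{-(d-1)/p'},\qquad
[K^{1/p}]_k=C\mu^{-(d-2)/p'}\quad(k\ge2).
\]
Finally, \eqref{e:scaling} with $a=1/p'$ and $b=\tilde p$ yields
$\|K^{1/p'}\|_{L^{\tilde p}}=C\mu^{-\gamma-1}$ and
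$\|\partial_kK^{1/p'}\|_{L^{\tilde p}}=C\lambda\mu^{-\gamma}$ for $k\ge2$.
Since $[K^{1/p'}]_1=\|K^{1/p'}\|_{L^1}$, this proves \eqref{e:Kpp}.
\end{proof}

\section{The main proposition and the proof of Theorem \ref{t:main}}
\label{s:iteration}

We call $(\rho,u,R)$ \emph{admissible} if it is a smooth solution on
$[0,T]\times\T^d$ of the continuity-defect equation
\begin{equation}\label{e:defect}
\partial_t\rho+\dv(\rho u)=-\dv R,\qquad\dv u=0,
\end{equation}
and $R$ vanishes for $t$ near $0$ and near $T$. The next proposition removes one
component of the defect, up to an arbitrarily small error.

\begin{proposition}\label{p:main}
Let $(\rho,u,R)$ be admissible, let $j\in\{1,\dots,d\}$, and let
$\alpha,\beta,\delta>0$ with $2[R_j]_j<\alpha\beta$. Then there are a smooth
function $\vartheta$ and smooth vector fields $w=\chi(t)W(\hat x_j)e_j$ and
$S$, all vanishing for $t$ near $0$ and near $T$, such that
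\[
(\rho+\vartheta,\ u+w,\ R-R_je_j-S)
\]
is admissible and
\begin{equation}\label{e:bounds}
\|\vartheta\|_{C_tL^p}\le\alpha,\qquad
\|w\|_{C_tL^{p'}}\le\beta,\qquad
\|w\|_{C_tW^{1,\tilde p}}+[S]\le\delta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} from Proposition \ref{p:main}]
Choose a smooth map $\tau:[0,T]\to[0,T]$, equal to $0$ near $0$ and to $T$ near
$T$, and so close to the identity in the uniform norm that
$\rho^0(t,x):=\bar\rho(\tau(t),x)$ satisfies
$\|\rho^0-\bar\rho\|_{C_tL^p}\le\e/2$. The function $\partial_t\rho^0$ is
smooth, has zero spatial mean, and vanishes for $t$ near $0$ and $T$. Hence
$u^0:=0$ and $R^0:=-\nabla\Delta^{-1}\partial_t\rho^0$, defined by Fourier
series, make $(\rho^0,u^0,R^0)$ admissible.

For $n\ge1$, obtain $(\rho^n,u^n,R^n)$ by applying Proposition \ref{p:main} to
$(\rho^{n-1},u^{n-1},R^{n-1})$ with $j\equiv n\pmod d$ and
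\[
\alpha_n=2^{-n-1}\e,\qquad
\beta_n=2[R^{n-1}]/\alpha_n+2^{-n},\qquad
\delta_n=4^{-n}\e .
\]
Step $n$ sets one component of the defect to zero and then subtracts a field
$S^n$ with $[S^n]\le\delta_n$. Every component is set to zero once in any $d$
consecutive steps. Thus, for $n\ge d$, each component of $R^n$ has the form
$R^n_k=-(S_k^\ell+\dots+S_k^n)$ for some $\ell>n-d$, and so
\[
[R^n]\le\delta_{n-d+1}+\dots+\delta_n\le4^{d-n}\e .
\]
In particular $\beta_n\le(4^{d+2}+1)2^{-n}$ for $n>d$.

The sequences $\alpha_n,\beta_n,\delta_n$ are therefore summable. By
\eqref{e:bounds}, $\rho^n$ converges in $C_tL^p$ to some $\rho$, and $u^n$
converges in $C_t(W^{1,\tilde p}\cap L^{p'})$ to some $u$. This gives (a).
Since $\rho^nu^n\to\rho u$ and $R^n\to0$ in $C_tL^1$, we can pass to the limit
in \eqref{e:defect} and obtain (b). No step changes the density at $t=0$ or
$t=T$, whence (c). Part (d) follows from $\sum_n\alpha_n=\e/2$, and (e) from
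$\sum_n\delta_n<\e$ and the form of $w$.
\end{proof}

It remains to prove Proposition \ref{p:main}. After relabelling the coordinates
we may assume $j=1$, and we write $y=\hat x_1$.

\section{The perturbations}\label{s:perturbations}

\subsection{Definition of the perturbations}

Set
\[
r(t,x):=R_1(t,x)-\int_\T R_1(t,s,y)\,ds,\qquad
q(t,x):=\int_0^{x_1}r(t,s,y)\,ds .
\]
Both functions are smooth and periodic in $x$, and we have $\partial_1q=r$,
$\partial_1r=\partial_1R_1$ and $[r]_1\le2[R_1]_1<\alpha\beta$. Thus
$y\mapsto\max_t\|r(t,\cdot,y)\|_{L^p(\T)}$ is a continuous function with
integral less than $\alpha\beta$. Adding a small positive constant to it and
approximating uniformly, we find a smooth $h:\T^{d-1}\to(0,\infty)$ with
\begin{equation}\label{e:h}
\|r(t,\cdot,y)\|_{L^p(\T)}\le\alpha\beta\,h(y)\ \text{ for all }t,y,
\qquad\int_{\T^{d-1}}h<1 .
\end{equation}
Fix also $\chi\in C_c^\infty((0,T);[0,1])$ equal to $1$ on the temporal support
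of $R$. From now on $C$ denotes constants which may depend on everything chosen
so far, but not on $\lambda$ and $\mu$.

With $K$ and $G$ from Lemma \ref{l:pipes}, define the smooth functions of $y$
\[
\Theta:=\beta^{-1}h^{-1/p'}K^{1/p},\qquad W:=\beta\,h^{1/p'}K^{1/p'},
\]
and the perturbations
\[
\vartheta:=r\,\Theta,\qquad w:=\chi\,We_1 .
\]
Then $\dv w=0$. Since $\Theta W=K$ and $\chi r=r$, we have
$\vartheta w=rKe_1$.

\subsection{Estimates on the perturbations}

Integrating first in $x_1$, and using \eqref{e:h} and $p/p'=p-1$, we get for
every $t$
\begin{equation}\label{e:Lp}
\|\vartheta(t)\|_{L^p}^p\le\int(\alpha\beta h)^p\,\Theta^p=\alpha^p\int hK,
\qquad
\|w(t)\|_{L^{p'}}^{p'}\le\beta^{p'}\int hK,
\end{equation}
where the integrals are over $\T^{d-1}$. By $K=1+\dv G$ and \eqref{e:G},
\begin{equation}\label{e:hK}
\int hK=\int h-\int\nabla h\cdot G\le\int h+C\lambda^{-1}.
\end{equation}
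Since $h^{1/p'}$ is a fixed smooth function, \eqref{e:Kpp} gives
\begin{equation}\label{e:sobolev}
\|w\|_{C_tW^{1,\tilde p}}\le C\lambda\mu^{-\gamma}.
\end{equation}

\section{The new defect field}\label{s:defect}

\subsection{Definition of the new defect field}

The functions $\Theta$, $K$ and $G$ do not depend on $t$ or $x_1$. Hence
$\partial_t\vartheta=\dv(\Theta\,\partial_tq\,e_1)$, and by the Leibniz rule
\begin{equation}\label{e:identity}
\dv(\vartheta w)=(1+\dv G)\,\partial_1r
=\partial_1R_1+\dv\big((\partial_1r)\,G-(G\cdot\nabla r)\,e_1\big).
\end{equation}
Therefore, if we set
\begin{equation}\label{e:S}
S:=\Theta\,\partial_tq\,e_1+\Theta\,r\,u+\chi W\rho\,e_1
+(\partial_1r)\,G-(G\cdot\nabla r)\,e_1,
\end{equation}
then
\begin{align*}
\partial_t(\rho+\vartheta)+\dv\big((\rho+\vartheta)(u+w)\big)
&=-\dv R+\partial_t\vartheta+\dv(\vartheta u+\rho w+\vartheta w)\\
&=-\dv(R-R_1e_1-S).
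\end{align*}
All of $\vartheta$, $w$ and $S$ are smooth and vanish for $t$ outside the
support of $\chi$. So $(\rho+\vartheta,u+w,R-R_1e_1-S)$ is admissible.

\subsection{Estimates on the defect field}

From \eqref{e:S} we read off the pointwise bounds
\[
|S_1|\le C\Big(K^{1/p}+K^{1/p'}+\sum_{k=2}^d|G_k|\Big),\qquad
|S_k|\le C\big(K^{1/p}+|G_k|\big)\quad(k\ge2).
\]
Apply $[\,\cdot\,]_1$ to the first and $[\,\cdot\,]_k$ to the second. By
\eqref{e:G}--\eqref{e:Kpp},
\begin{equation}\label{e:Sbound}
[S]\le C\big(\lambda^{-1}+\mu^{-(d-2)/p'}+\lambda\mu^{-\gamma}\big).
\end{equation}

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

Only the choice of the parameters is left. First fix $\lambda$ so large that
the right-hand side of \eqref{e:hK} is at most $1$, which is possible because
$\int h<1$, and that the term $C\lambda^{-1}$ in \eqref{e:Sbound} is at most
$\delta/2$. By \eqref{e:Lp}, the first two bounds in \eqref{e:bounds} then hold
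for every $\mu$. Since $d\ge3$ and $\gamma>0$, the other terms in
\eqref{e:Sbound} and the right-hand side of \eqref{e:sobolev} tend to zero as
$\mu\to\infty$. Hence the third bound holds for $\mu$ large. This proves
Proposition \ref{p:main}, and with it Theorem \ref{t:main}. \qed

\begin{remark}
The velocity depends on time only through the cutoffs $\chi$, whose sole purpose
is to ensure (c). If we drop the requirement that $R$, $\vartheta$, $w$ and $S$
vanish near $t=0$ and $t=T$, start from $\rho^0=\bar\rho$, and take
$\chi\equiv1$ at every step, the same proof gives (a), (b), (d) and (e) with
$u$ independent of time. For earlier examples with autonomous Sobolev fields,
see \cite{GS}.
\end{remark}

\end{document}
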